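\documentclass[12pt]{article}
\usepackage{amsmath,latexsym,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Complete hyperelliptic integrals of the first kind and their
superlinear oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H=y^2+P(x)$, where $P$ is a real polynomial of degree $2g+1$ or $2g+2$,
and let $\delta(h)\subset\{H=h\}$ be a continuous family of ovals. Arnold asked
whether the $g$-dimensional space of integrals
$$I(h)=\int_{\delta(h)}\frac{G(x)\,dx}{y},\qquad \deg G<g,$$
is Chebyshev. Gavrilov and Iliev found integrals with $[\frac32g]-1$ zeros. We
prove that the number of zeros admits no bound linear in the genus: $I(h)$ can
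have
$$\Bigl(\frac12-o(1)\Bigr)\frac{g\ln g}{\ln\ln g}$$
simple zeros on the period annulus of one nondegenerate center. We also prove
the conjecture of Gavrilov and Iliev that for a quintic $P$ with distinct real
critical values, the integrals attached to a center have at most two zeros in
the complex plane cut along a ray.
\end{abstract}

\section{Introduction}

Consider a polynomial Hamiltonian system in the plane and a continuous family
of its closed orbits. The limit cycles born from these orbits under a small
polynomial perturbation are governed, to first order, by the zeros of an
Abelian integral. The weakened 16th Hilbert problem \cite{Arn} asks how many
such zeros there can be. In the elliptic case the answer is often that the
integrals form a {\it Chebyshev space}: each of them has fewer zeros than the
dimension of the space \cite{Pet}. If each has fewer zeros than the dimension
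plus $m$, the space is called Chebyshev {\it with accuracy $m$}.

The simplest spaces of higher genus are formed by the integrals of the first
kind
\begin{equation}\label{I}
I(h)=\int_{\delta(h)}\frac{G(x)\,dx}{y},\qquad h\in\Sigma,\quad
G\in\R[x],\quad \deg G<g.
\end{equation}
Here $\delta(h)$, $h\in\Sigma$, is a continuous family of ovals of the curves
$y^2+P(x)=h$, and $\deg P$ is $2g+1$ or $2g+2$. Arnold's seventh problem in
\cite{ten} asks whether these $g$-dimensional spaces are Chebyshev. Denote by
$Z(g)$ the largest possible number of isolated zeros of (\ref{I}) in $\Sigma$.
It is finite by the theorem of Varchenko and Khovanskii \cite{Var,Kho}.
Explicit upper bounds were obtained by Novikov and Yakovenko \cite{NY} and by
Binyamini, Novikov and Yakovenko \cite{BNY}; the latter bound is doubly
exponential. Givental \cite{Giv} proved a non-oscillation theorem for the
associated Picard-Fuchs system, but it does not estimate $Z(g)$.

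Gavrilov and Iliev \cite{GI} showed that $Z(g)\geq[\frac32g]-1$, so that the
Chebyshev property fails. For $g=2$ they established it for a class of
``exceptional'' families of ovals, and they conjectured that the accuracy is at
most one whenever the critical values of $P$ are real and distinct. Several
degenerate families of genus two were later treated by Wang, Wang and Xiao
\cite{WWX}. For large $g$ it remained possible that a weaker form of Arnold's
property holds, namely $Z(g)\leq Cg$. A count of parameters suggests this,
since $P$ and $G$ together have about $3g$ coefficients.

The main result of this paper, Theorem \ref{main}, is that this weaker form is
false as well:
\begin{equation}\label{bound}
\liminf_{g\to\infty}\;Z(g)\,\frac{\ln\ln g}{g\ln g}\;\geq\;\frac12 .
\end{equation}
All the zeros are simple and lie on the period annulus of one nondegenerate
center. When $\deg P$ is even, this center can be taken to be global.

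The construction is recursive. Its general scheme, copying an example and
adding new zeros at each step, is due to Christopher and Lloyd \cite{CL}. Han
and Romanovski \cite{HR} used it to obtain on the order of $n\ln n$ limit
cycles in generalized Li\'enard systems of degree $n$. In these works the
copies lie in different nests, so they give nothing for a single family of
ovals. Recently Liu, Qin and Sun \cite{LQS} and Lundberg \cite{Lun} found much
larger lower bounds for general polynomial vector fields. They use polycycles
and nonconstant integrating factors, respectively, and neither is available for
(\ref{I}).

We work with the two ends of the oval. Suppose that $P$ and $G$ look the same
near both ends, except that the values of $P$ differ by a constant. Then the
contributions of the two ends cancel to high order far from this region, and
the coefficients of $G$ can be used there to create new zeros. Suppose moreover
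that each end carries $K$ small, equally spaced copies of the previous stage,
and that the constant equals the spacing. Then $K-1$ pairs of copies lie at
equal levels, and the old zeros reappear $K-1$ times.

In Theorem \ref{two} we prove the conjecture of Gavrilov and Iliev mentioned
above \cite[Conjecture 1]{GI}. The proof follows their use of the argument
principle. The new point is that the obstruction to their argument occurs only
on curves that cover an elliptic curve twice, and that the family contains at
most one such curve in the relevant range.

\section{The integrals along a ramp}

We say that a real function has {\it $Z$ alternations} if there are points
$h_0<\dots<h_Z$ at which it takes nonzero values of alternating signs. This
property involves finitely many strict inequalities, so it is inherited by all
functions that are close enough at these points.

One end of an oval is modelled by the following object.

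\begin{definition}
{\em A {\em ramp of genus $e\geq1$} is a pair $R=(P,G)$ of real polynomials
such that $P'$ is monic of degree $2e$ and has no real zeros, and $\deg G<e$.
Its integral is
$$J_R(h)=\int_{-\infty}^{t(h)}\frac{G(t)\,dt}{\sqrt{h-P(t)}},\qquad h\in\R,$$
where $t(h)$ is the real root of $P(t)=h$. A {\em pair of genus $e$ with $Z$
alternations} consists of two ramps $R_0,R_1$ of genus $e$ such that
$J_{R_0}-J_{R_1}$ has $Z$ alternations.}
\end{definition}

Throughout Sections 2--4 we write $j=2e+1$. The integrand is $O(|t|^{-3/2})$ at
infinity, so $J_R$ is well defined.

\begin{lemma}\label{infty}
Let $R=(P,G)$ be a ramp of genus $e$. As $h\to-\infty$:

\noindent
{\em(i)} $J_{(P,t^i)}(h)\sim(-1)^iC_i|h|^{(i+1)/j-1/2}$ with $C_i>0$, for
$0\leq i<e$;

\noindent
{\em(ii)} $J_R(h)-J_R(h+1)=O(|h|^{-1})$.
\end{lemma}

\noindent
{\bf Proof.} Put $\varphi(u)=G(t(u))/P'(t(u))$. Then
$$J_R(h)=\int_0^\infty\varphi(h-s)\,s^{-1/2}\,ds .$$
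We have $t(u)\sim-|ju|^{1/j}$ as $u\to-\infty$. For $G=t^i$ this gives
$\varphi(u)\sim(-1)^i|ju|^{(i+1)/j-1}$. Since $(i+1)/j<\frac12$, the
substitution $s=|h|\sigma$ proves (i). For any $G$ of degree less than $e$ we
have
$$\varphi'=\frac{(G/P')'}{P'}=O(|t|^{e-2j})=O(|u|^{e/j-2}).$$
The same substitution gives $J_R'(h)=O(|h|^{e/j-3/2})$, which implies (ii).
$\Box$

\vspace{2ex}
Thus a shift of the level is negligible at infinity compared with any change of
$G$. We exploit this by the usual hierarchy of small coefficients, as in
\cite[Proposition 2]{GI}.

\begin{proposition}\label{new}
Let $R=(P,G)$ be a ramp of genus $e$, and suppose that $J_R(h)-J_R(h+1)$ has
$Z$ alternations. Then there is a pair of genus $e$ with $Z+e$ alternations.
\end{proposition}

\noindent
{\bf Proof.} Put $D_{-1}(h)=J_R(h)-J_R(h+1)$ and
$$D_i=D_{i-1}+\varepsilon_iJ_{(P,t^i)},\qquad i=0,\dots,e-1 .$$
By Lemma \ref{infty}, $D_{i-1}=o(J_{(P,t^i)})$ at $-\infty$. Suppose that
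$D_{i-1}$ has $Z+i$ alternations. Take $|\varepsilon_i|$ so small that $D_i$
has the same signs at the corresponding points. Choose the sign of
$\varepsilon_i$ so that the sign of $D_i$ near $-\infty$ is opposite to its
sign at the leftmost of these points. Then $D_i$ has $Z+i+1$ alternations.
Finally, $D_{e-1}=J_{R_0}-J_{R_1}$ for $R_0=(P,G+\sum\varepsilon_it^i)$ and
$R_1=(P-1,G)$. $\Box$

\vspace{2ex}
The next lemma will allow us to recognize a small copy of a ramp inside a
polynomial of higher degree.

\begin{lemma}\label{limit}
Let $R=(P,G)$ be a ramp of genus $e$, and let $T_\rho\to\infty$ as $\rho\to0$.
Let $p_\rho$ and $g_\rho$ be continuous functions on $[-T_\rho,T_\rho]$ that
converge to $P'$ and $G$ uniformly on compact sets. Suppose that
$$p_\rho(t)\geq cP'(t),\qquad |g_\rho(t)|\leq C(1+|t|)^{e-1},$$
with positive constants independent of $\rho$. Put
$P_\rho(t)=P(0)+\int_0^tp_\rho$. Then for each $h$ and all small $\rho$ the
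equation $P_\rho(t)=h$ has a unique root $t_\rho$, and
$$\lim_{\rho\to0}\int_{-T_\rho}^{t_\rho}
\frac{g_\rho(t)\,dt}{\sqrt{h-P_\rho(t)}}=J_R(h).$$
\end{lemma}

\noindent
{\bf Proof.} The functions $P_\rho$ are increasing and converge to $P$, so
$t_\rho$ exists and tends to $t(h)$. Substitute $t=t_\rho-s$. Since $P'(t)$ is
bounded below by a positive multiple of $1+t^{2e}$, we have
$h-P_\rho(t_\rho-s)\geq c'(s+s^j)$ with $c'>0$ independent of $\rho$. Hence the
integrand is bounded by a constant times $(1+s)^{e-1}(s+s^j)^{-1/2}$. This
function is integrable on $(0,\infty)$, and dominated convergence applies.
$\Box$

\section{The gluing of ramps at equally spaced levels}

Fix $K\geq2$. We shall place $K$ ramps of genus $e$ inside one ramp of genus
$Ke$, at the levels $1,2,\dots,K$. Inserting polynomials at small scales is in
the spirit of Viro's method; see \cite{IS} for its use in the study of limit
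cycles.

For $a=(a_1<\dots<a_K)$ put
$$w(x)=\prod_{k=1}^K(x-a_k),\qquad
m_k(a)=\int_{a_k}^{a_{k+1}}w(x)^{2e}\,dx,\quad 1\leq k<K .$$
The following lemma is a variant of the classical existence of real polynomials
with prescribed critical values \cite{Dav}.

\begin{lemma}\label{spacing}
There is a point $a$ with $m_1(a)=\dots=m_{K-1}(a)=1$. At this point the
Jacobian of $(m_1,\dots,m_{K-1})$ with respect to $(a_2,\dots,a_K)$ is nonzero.
\end{lemma}

\noindent
{\bf Proof.} The numbers $m_k$ depend only on the gaps $d_k=a_{k+1}-a_k$. They
are continuous for $d_k\geq0$, and $m_k=0$ exactly when $d_k=0$. Hence
$d\mapsto m/\sum m_k$ is a continuous map of the simplex
$\{d_k\geq0,\ \sum d_k=1\}$ that sends every face into itself. Such a map is
onto, so all the $m_k$ are equal for some $d$ with positive entries. By
homogeneity we can make them equal to $1$.

The derivative of $m_k$ along a vector $(0,v_2,\dots,v_K)$ is
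$$-2e\int_{a_k}^{a_{k+1}}w^{2e-1}\ell\,dx,\qquad
\ell(x)=\sum_{i=2}^Kv_i\frac{w(x)}{x-a_i}.$$
If all these derivatives vanish, then $\ell$ has a zero in each of the $K-1$
open gaps. It also vanishes at $a_1$. Since $\deg\ell<K$, we get $\ell=0$, and
so $v=0$. $\Box$

\begin{proposition}\label{glue}
Let $R_k=(P_k,G_k)$, $1\leq k\leq K$, be ramps of genus $e$. For small $\rho>0$
there are ramps $S_\rho$ of genus $Ke$ such that
$$\lim_{\rho\to0}\rho^{1/2}J_{S_\rho}(k+\rho^jh)=J_{R_k}(h)
\qquad\mbox{for all }h\in\R,\ 1\leq k\leq K .$$
\end{proposition}

\noindent
{\bf Proof.} We construct $S_\rho=(Q,B)$. For $a$ close to the point of Lemma
\ref{spacing}, put
$$r_k=\rho\,|w'(a_k)|^{-2e/j},\qquad
q_k(x)=r_k^{2e}P_k'\Bigl(\frac{x-a_k}{r_k}\Bigr),\qquad q=q_1\cdots q_K .$$
The polynomial $q$ is monic of degree $2Ke$, and it is positive for $\rho>0$.
Its coefficients are smooth in $(a,\rho)$ near $\rho=0$, and $q=w^{2e}$ at
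$\rho=0$. Keep $a_1$ fixed. By Lemma \ref{spacing} and the implicit function
theorem, we can choose $a=a(\rho)$ so that
$$\int_{a_k}^{a_{k+1}}q\,dx=1+\rho^j\bigl(P_{k+1}(0)-P_k(0)\bigr),
\qquad 1\leq k<K .$$
Then $q$ has a primitive $Q$ with $Q(a_k)=k+\rho^jP_k(0)$ for every $k$.

Let $B$ be the Hermite interpolation polynomial, of degree less than $Ke$,
whose Taylor polynomial of degree $e-1$ at each $a_k$ is
$$\frac{\rho^e}{r_k}\,G_k\Bigl(\frac{x-a_k}{r_k}\Bigr).$$
These Taylor polynomials have bounded coefficients as $\rho\to0$, and the nodes
stay apart. Hence the coefficients of $B$ are bounded. The pair $(Q,B)$ is a
ramp of genus $Ke$.

Fix $k$, and fix $\eta>0$ smaller than half of every gap. On
$|x-a_k|\leq\eta$ use the coordinate $t=(x-a_k)/r_k$, and set
$$P_\rho(t)=\rho^{-j}\bigl(Q(x)-k\bigr),\qquad g_\rho(t)=r_k\rho^{-e}B(x).$$
Then $P_\rho(0)=P_k(0)$, and by the choice of $r_k$,
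$$P_\rho'(t)=P_k'(t)\,\frac{\prod_{i\neq k}q_i(x)}{w'(a_k)^{2e}} .$$
The last fraction is bounded below by a positive constant on this interval, and
it tends to $1$ for bounded $t$. Taylor's formula gives
$g_\rho(t)=G_k(t)+O(\rho|t|^e)$, and $\rho|t|$ is bounded on the interval. So
Lemma \ref{limit} applies. The part of $J_{S_\rho}(k+\rho^jh)$ that comes from
$x\geq a_k-\eta$ is therefore
$$\rho^{e-j/2}\bigl(J_{R_k}(h)+o(1)\bigr)
=\rho^{-1/2}\bigl(J_{R_k}(h)+o(1)\bigr).$$

As $\rho\to0$, the polynomial $Q$ converges to a strictly increasing polynomial
of the same degree. Hence for $x\leq a_k-\eta$ we have
$$k+\rho^jh-Q(x)\geq c(1+|x|)^{2Ke+1},\qquad |B(x)|\leq C(1+|x|)^{Ke-1},$$
uniformly in small $\rho$. The remaining part of the integral is thus $O(1)$.
$\Box$

\section{The superlinear lower bound}

The two preceding sections combine into the following recursion.

\begin{proposition}\label{step}
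Let $K\geq2$. If there is a pair of genus $e$ with $Z$ alternations, then there
is a pair of genus $Ke$ with $(K-1)Z+Ke$ alternations.
\end{proposition}

\noindent
{\bf Proof.} Let $D=J_{R_0}-J_{R_1}$ alternate at $h_0<\dots<h_Z$. Apply
Proposition \ref{glue} to the sequence $R_1,R_0,R_1,R_0,\dots$ of length $K$.
For $1\leq k<K$ and $u=k+\rho^jh_i$ we obtain
$$\rho^{1/2}\bigl(J_{S_\rho}(u)-J_{S_\rho}(u+1)\bigr)\longrightarrow
(-1)^kD(h_i).$$
For small $\rho$, the $K-1$ groups of points $u$ lie in disjoint intervals.
Hence $J_{S_\rho}(u)-J_{S_\rho}(u+1)$ has $(K-1)Z$ alternations. Proposition
\ref{new}, applied in genus $Ke$, adds $Ke$ more. $\Box$

\vspace{2ex}
It remains to join the two ramps of a pair into one oval.

\begin{proposition}\label{oval}
Suppose there is a pair of genus $e$ with $Z$ alternations. Then there are real
polynomials $U$ and $G$ with the following properties. The polynomial $U$ has
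degree $4e+2$ and a single real critical point, which is a nondegenerate
minimum; $\deg G<2e$; and the integral of $G\,dx/y$ over the ovals
$y^2+U(x)=h$ has $Z$ alternations.
\end{proposition}

\noindent
{\bf Proof.} Let the pair be $R_0=(P_0,G_0)$, $R_1=(P_1,G_1)$. Put
$$q(x)=4^{-e}\rho^{4e}\,P_0'\Bigl(\frac{x-1}{\rho}\Bigr)\,
P_1'\Bigl(\frac{-x-1}{\rho}\Bigr),\qquad U'(x)=(x-b)\,q(x).$$
The polynomial $q$ is positive, and it tends to $4^{-e}(x^2-1)^{2e}$ as
$\rho\to0$. Choose $b$ and the constant of integration so that
$$U(1)=\rho^jP_0(0),\qquad U(-1)=\rho^jP_1(0).$$
The condition on $b$ is linear, with coefficient $\int_{-1}^1q\,dx\neq0$. Since
the limit of $q$ is even, $b\to0$. The only real critical point of $U$ is $b$,
and $U''(b)=q(b)>0$.

Let $G$ be the polynomial of degree less than $2e$ whose Taylor polynomials of
degree $e-1$ at $1$ and at $-1$ are, respectively,
$$\rho^{e-1}G_0\Bigl(\frac{x-1}{\rho}\Bigr)\qquad\mbox{and}\qquad
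-\rho^{e-1}G_1\Bigl(\frac{-x-1}{\rho}\Bigr).$$
Its coefficients are bounded as $\rho\to0$.

For $|x-1|\leq\frac12$ put $x=1+\rho t$, $P_\rho=\rho^{-j}U(x)$ and
$g_\rho=\rho^{1-e}G(x)$. The ratio $P_\rho'(t)/P_0'(t)$ differs by $o(1)$ from
$4^{-e}x(x+1)^{2e}$, which is positive on this interval and equals $1$ at
$x=1$. Also $g_\rho=G_0(t)+O(\rho|t|^e)$. Thus Lemma \ref{limit} applies with
the ramp $R_0$. For $|x+1|\leq\frac12$ and $x=-1-\rho t$, it applies in the
same way with the ramp $(P_1,-G_1)$. On $[-\frac12,\frac12]$ the polynomial $U$
stays below a negative constant, so this interval contributes $O(1)$. If
$x_-<x_+$ are the real roots of $U(x)=\rho^jh$, we conclude that
$$\rho^{1/2}\int_{x_-}^{x_+}\frac{G(x)\,dx}{\sqrt{\rho^jh-U(x)}}
\longrightarrow J_{R_0}(h)-J_{R_1}(h).$$
The integral over the oval is twice the integral from $x_-$ to $x_+$. Any small
enough $\rho$ therefore gives the required $U$ and $G$. $\Box$

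\vspace{2ex}
We can now prove our main result.

\begin{theorem}\label{main}
Let $K\geq2$, $L\geq1$, $e\geq1$ and $g>2eK^L$ be integers, and let $n=2g+1$ or
$n=2g+2$. There are real polynomials $P$ and $G$, with $\deg P=n$ and
$\deg G<g$, such that the integral $(\ref{I})$ has at least
$$eK\bigl(K^L-(K-1)^L\bigr)$$
simple zeros on the period annulus of a nondegenerate center of $y^2+P(x)$. If
$n$ is even, $P$ has no other real critical point. In particular, for either
choice of $n$, the number of simple zeros can be as large as
$$\Bigl(\frac12-o(1)\Bigr)\frac{g\ln g}{\ln\ln g},\qquad g\to\infty .$$
\end{theorem}

\noindent
{\bf Proof.} Two ramps $(P_0,1)$ and $(P_0,0)$ of genus $e$ form a pair with
$Z_0=0$ alternations. Applying Proposition \ref{step} $L$ times, we get pairs
of genus $eK^l$ with $Z_l$ alternations, where $Z_{l+1}=(K-1)Z_l+eK^{l+1}$. The
solution of this recursion is $Z_l=eK(K^l-(K-1)^l)$.

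Apply Proposition \ref{oval} to the last pair. We obtain $U$ and $G$ with
$\deg U=4eK^L+2<n$ and $\deg G<g$. Put $P=U+\varepsilon x^n$ with
$\varepsilon>0$ small. Take a compact interval that contains $0$ and the
projections of the $Z_L+1$ ovals of $U$ in its interior. On this interval $P$
has a single critical point, which is a nondegenerate minimum. Hence the
perturbed ovals lie in one period annulus, and the alternations persist. If $n$
is even, then $U'$ and $x^{n-1}$ have the same sign outside the interval, so
there is no other real critical point.

The period $I_0(h)=\int_{\delta(h)}dx/y$ does not vanish on the annulus.
Subtract from $G$ a small regular value of the analytic function $I/I_0$. The
alternations persist and all zeros become simple. This proves the first part.

For large $g$ take $K=[\ln g]$, let $L$ be the largest integer with
$K^{L+1}\leq g$, and put $e=[(g-1)/(2K^L)]$. Then $e\to\infty$, so that
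$eK^L\sim g/2$. Moreover $L\sim\ln g/\ln\ln g$, so that $L=o(K)$. Therefore
$$Z_L\geq eKL(K-1)^{L-1}=eK^L\,L\Bigl(1-\frac1K\Bigr)^{L-1}
\sim\frac{g\ln g}{2\ln\ln g}.\qquad\Box$$

\section{The Chebyshev property with accuracy one in genus two}

Let $P$ be a real quintic with four distinct real critical values. Its critical
points are then real, and after a linear change of $x$ we have
$$P'(x)=(x-c_1)(x-c_2)(x-c_3)(x-c_4),\qquad c_1<c_2<c_3<c_4 .$$
Put $h_i=P(c_i)$. The centers of $y^2+P(x)$ lie at $c_2$ and $c_4$. For the
ovals around $c_4$, the integrals (\ref{I}) form a Chebyshev space in
$\C\setminus[h_3,\infty)$ by \cite[Proposition 3 and Theorem 1]{GI}. We
therefore consider the ovals $\delta(h)$ around $c_2$, and put
$$h_s=\min(h_1,h_3),\qquad h_S=\max(h_1,h_3),\qquad
{\cal D}=\C\setminus[h_s,\infty),$$
$$I_k(h)=\int_{\delta(h)}\frac{x^k\,dx}{y},\qquad k=0,1 .$$
The ovals are oriented so that $I_0>0$.

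We use two facts from \cite[Proposition 4 and its proof]{GI}. First, $I_0$ and
$I_1$ extend holomorphically to ${\cal D}$. Second, from each $c_i$ a curve
$\Gamma_i$ runs to infinity in the upper half-plane, along which $P$ is real
and monotone and $\Im x$ is strictly increasing. These curves are disjoint, so
$\Gamma_i$ has the asymptotic direction $\arg x=(5-i)\pi/5$.

For $h>h_2$ and $i=1,3$, let $z_i(h)$ be the root of $P=h$ that lies between
$c_2$ and $c_i$ if $h<h_i$, and on $\Gamma_i$ if $h>h_i$. Let $\ell(h)$ be the
path from $\bar z_1$ to $z_3$ along $\bar\Gamma_1$, the real axis and
$\Gamma_3$. In the interior of this path $h-P$ is positive. Following the two
roots as $h$ passes above $h_1$ and $h_3$, we see that the values of $I_k$ on
the upper side of the cut are
\begin{equation}\label{plus}
I_k^+(h)=2\int_{\ell(h)}\frac{x^k\,dx}{\sqrt{h-P(x)}} .
\end{equation}
Let $\delta^+$ and $\delta^-$ be the cycles lying over $\ell$ and $\bar\ell$.
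For $h_s<h<h_S$ the two paths can be deformed so as to meet only at their
common end. For $h>h_S$ they can be deformed so as to cross once. Hence
\begin{equation}\label{index}
|\langle\delta^+,\delta^-\rangle|=1\quad(h_s<h<h_S),\qquad
|\langle\delta^+,\delta^-\rangle|=2\quad(h>h_S).
\end{equation}

The functions $I_k^+$ are analytic on the cut except at $h_1$ and $h_3$. Near
these points, in the closed upper half-plane, the Picard-Lefschetz formula
gives
\begin{equation}\label{log}
I_k(h)=-\varphi_k(h)\log(h_i-h)+\psi_k(h),\qquad
\varphi_1(h_i)=c_i\varphi_0(h_i),\quad \varphi_0(h_i)>0,
\end{equation}
with $\varphi_k$ and $\psi_k$ holomorphic. The sign of $\varphi_0(h_i)$ is read
off from (\ref{plus}). At infinity, the scaling $x=h^{1/5}\xi$ in (\ref{plus})
gives
\begin{equation}\label{far}
I_k(h)\sim C_k\bigl(\zeta^{k+1}-\zeta^{3k+3}\bigr)h^{(k+1)/5-1/2},\qquad
C_k>0,\quad \zeta=e^{2\pi i/5},
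\end{equation}
uniformly for $0\leq\arg h\leq2\pi$.

By (\ref{plus}) and the monotonicity of $\Im x$ on $\Gamma_i$, we have
$\Im I_0^+>0$ on the cut. By (\ref{log}), (\ref{far}) and Cauchy's formula,
$$I_0(h)=\frac1\pi\int_{h_s}^\infty\frac{\Im I_0^+(u)}{u-h}\,du .$$
So $I_0$ has no zeros in ${\cal D}$ or on the cut. The ratio $F=I_1/I_0$ is
therefore holomorphic in ${\cal D}$ and continuous in the closed upper
half-plane. Its boundary values $F^+$ satisfy $F^+(h_i)=c_i$ for $i=1,3$. To
locate the other points where $F^+$ is real, we need an elementary lemma.

\begin{lemma}\label{unique}
Let $E_k(r)$ be the $k$-th elementary symmetric function of the numbers
$r-c_1,\dots,r-c_4$. The equation $5E_1^2E_4=4E_3^2$ has at most one solution
$r>c_4$.
\end{lemma}

\noindent
{\bf Proof.} Put $u_i=1/(r-c_i)$, $V=\sum u_i$ and $W=\sum1/u_i$. The equation
reads $\Phi(r)=\kappa^2$, where
$$\Phi=\frac{W^2u_1u_2u_3u_4}{V^2},\qquad \kappa=\frac{2}{\sqrt5}<1 .$$
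It suffices to show that $\Phi'>0$ at every solution. We have
\begin{equation}\label{der}
V\,\frac{\Phi'}{\Phi}=\frac{8V}{W}+2\sum u_i^2-V^2 .
\end{equation}
The right-hand side is homogeneous in $u$, and $\Phi$ is homogeneous of degree
zero. So we may assume $u_1u_2u_3u_4=1$, and the equation becomes $W=\kappa V$.

Put $A=u_3+u_4$, $B=u_1+u_2$, $p=u_3u_4$ and $q=u_1u_2$. Then $pq=1$,
$p\geq1$, $B^2\geq4q$, $V=A+B$ and $W=pB+qA$. The equation $W=\kappa V$ says
that $A(\kappa-q)=B(p-\kappa)$. In particular $q<\kappa$, and
$$(A-B)^2=B^2\,\frac{(p+q-2\kappa)^2}{(\kappa-q)^2}
\geq\frac{4(p+q-2\kappa)^2}{\kappa^2p+q-2\kappa}\geq4(p+q-2\kappa).$$
Since $2\sum u_i^2-V^2=(A-B)^2-4(p+q)$, the right-hand side of (\ref{der}) is
at least $8/\kappa-8\kappa>0$. $\Box$

\begin{proposition}\label{sign}
The function $\Im F^+$ has no zeros in $(h_s,h_S)$ and at most one zero in
$(h_S,\infty)$. It does not change sign at $h_S$.
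\end{proposition}

\noindent
{\bf Proof.} Suppose that $h>h_s$, $h\neq h_S$ and $F^+(h)=a$ is real. Then the
form $\omega=(x-a)\,dx/y$ has zero periods on both $\delta^+$ and $\delta^-$.

Assume first that $h$ is a regular value, and let $X$ be the compact curve
$y^2=h-P(x)$ of genus two. We use the classical reduction of an Abelian
integral to an elliptic one (compare \cite{Kani}). Let $N\subset H_1(X,\Z)$ be
the smallest primitive sublattice containing $\delta^+$ and $\delta^-$. Let $m$
be the absolute value of the intersection number of a basis of $N$. Then $m$
divides the number in (\ref{index}).

Let $u,v$ be a basis of the annihilator of $N$ in $H^1(X,\Z)$. The intersection
form is unimodular, so $|u\cup v|=m$. We have $[\omega]=\alpha u+\beta v$ for
some $\alpha,\beta\in\C$, and
$$0<\frac i2\int_X\omega\wedge\bar\omega=m\,|\Im(\alpha\bar\beta)| .$$
Hence the periods of $\omega$ form the lattice $\Lambda=\Z\alpha+\Z\beta$, and
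the integral of $\omega$ defines a holomorphic map $f:X\to\C/\Lambda$ of degree
$m$. Degree one is impossible. So $m=2$, and $h>h_S$ by (\ref{index}).

Let $\sigma$ be the involution of $X$ that exchanges the sheets of $f$. It
differs from the hyperelliptic involution $\iota$ and commutes with it.
Therefore it induces a M\"obius involution $\tau$ of the $x$-line that permutes
the six branch points. No branch point is fixed by $\tau$. Otherwise $\sigma$
and $\iota$ would have a common fixed point, with derivative $-1$ there, and so
they would coincide. Since $\omega$ is real, complex conjugation maps fibers of
$f$ to fibers of $f$. Hence $\tau$ is real.

For $h>h_S$ the only real branch points are $\infty$ and the root $r>c_4$ of
$P=h$, so $\tau$ exchanges them. In the coordinate $t=r-x$ it has the form
$t\mapsto\lambda/t$. The other four branch points are the roots of
$$\frac5t\int_0^tP'(r-s)\,ds
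=t^4-\frac54E_1t^3+\frac53E_2t^2-\frac52E_3t+5E_4 .$$
They form two pairs with product $\lambda$. Thus $\frac52E_3=\frac54\lambda
E_1$ and $5E_4=\lambda^2$, which gives $5E_1^2E_4=4E_3^2$. By Lemma
\ref{unique}, this happens for at most one value of $h$.

The only critical value left to consider is $h=h_4$, in the case
$h_1<h_4<h_3$. The normalization $Y$ of the curve is then elliptic. The cycles
$\delta^\pm$ avoid the node and form a basis of $H_1(Y,\Z)$. If $a=c_4$, then
$\omega$ is a nonzero holomorphic form on $Y$ with zero periods, which is
impossible. If $a\neq c_4$, then $\omega$ has two simple poles with residues
$\pm\nu$. In that case $\exp(\nu^{-1}\int\omega)$ is a meromorphic function of
degree one on $Y$, which is also impossible.

Finally, let $h_S=h_i$. By (\ref{log}), the function $I_1^+-c_iI_0^+$ has a
finite limit $\mu$ at $h_S$, and
$$F^+(h)-c_i=\frac{\mu+o(1)}{\varphi_0(h_i)\,\bigl|\log|h-h_S|\bigr|}$$
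on both sides of $h_S$. For $h=h_S$ the form $(x-c_i)\,dx/y$ is holomorphic on
the normalized curve, which is elliptic. By (\ref{plus}), $\Im\mu$ is a nonzero
multiple of the integral of this form between the two non-real branch points.
This integral is a nonzero half-period. Hence $\Im F^+$ has the same sign on
both sides of $h_S$. $\Box$

\begin{theorem}\label{two}
Let $P$ be a real quintic with four distinct real critical values. Let
$\delta(h)$, $h\in(h_c,h_s)$, be the period annulus of either center of
$y^2+P(x)$. Then every nonzero integral
$$\int_{\delta(h)}\frac{(\alpha_0+\alpha_1x)\,dx}{y},\qquad
\alpha_0,\alpha_1\in\R,$$
has at most two zeros in $\C\setminus[h_s,\infty)$, counted with multiplicity.
\end{theorem}

\noindent
{\bf Proof.} As noted above, only the center $c_2$ has to be considered. Since
$I_0$ has no zeros, it is enough to count the zeros of $F-a$ for real $a$.
Zeros in the open set ${\cal D}$ persist under small changes of $a$. So we may
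assume that $a$ is not among the finitely many real values taken by $F^+$ on
$[h_s,\infty)$.

Apply the argument principle in ${\cal D}\cap\{|h|<R\}$ for large $R$. By
symmetry, $\pi$ times the number of zeros equals the increment of $\arg(F-a)$
along the upper side of $[h_s,R]$ and the upper semicircle. By Proposition
\ref{sign}, the segment splits into at most two parts, on each of which
$\Im F^+$ does not change sign. It therefore contributes at most $2\pi$. By
(\ref{far}), the semicircle contributes $\pi/5+o(1)$. The total is less than
$3\pi$, so there are at most two zeros. $\Box$

\vspace{2ex}
The bound is attained, by \cite[Proposition 6]{GI}.

\section{Concluding remarks}

Theorem \ref{main} is also a local statement. Normalize $P$ to be monic,
replace it by $\lambda^nP(x/\lambda)$, and let $\lambda\to0$. The number of
zeros does not change, while the ovals shrink to the origin. Thus all the zeros
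occur in arbitrarily small deformations of the singularity $y^2+x^n$. Their
number is not bounded by any constant multiple of the Milnor number. Since the
zeros are simple, they also persist on an open set of pairs $(P,G)$, and in
particular for polynomials $P$ with distinct critical values.

The factor $\ln\ln g$ in (\ref{bound}) has a visible source. After the shift by
one period, one of the $K$ copies at each end has no partner. To survive $L$
steps of this loss we need $K$ to be at least of order $L$, and the genus is
then about $L^L$. We do not know whether the loss can be avoided, and we have
not determined the order of growth of $Z(g)$. Two questions seem natural.

\vspace{2ex}
\noindent
{\bf Problem 1.} Is $Z(g)=O(g^{1+\varepsilon})$ for every $\varepsilon>0$?

\vspace{2ex}
\noindent
{\bf Problem 2.} Is the number of zeros of (\ref{I}) bounded by a constant
multiple of $g$ when all critical points of $P$ are real?

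\vspace{2ex}
\noindent
Our examples say nothing about Problem 2, because they rely on many non-real
critical points close to the real axis. Theorem \ref{two} gives the sharp bound
for the centers of a quintic with distinct real critical values. The ovals
surrounding both centers, and the case of non-real critical points in genus two
\cite[Conjecture 2]{GI}, are not treated here.

\begin{thebibliography}{99}

\bibitem{Arn} V.I. Arnold, {\it Geometrical Methods in the Theory of Ordinary
Differential Equations}, Springer, New York, 1988.

\bibitem{ten} V.I. Arnold, Ten problems, in: {\it Theory of singularities and
its applications}, Adv. Soviet Math. {\bf 1}, pp. 1--8, Amer. Math. Soc.,
Providence, 1990.

\bibitem{BNY} G. Binyamini, D. Novikov, S. Yakovenko, On the number of zeros of
Abelian integrals: a constructive solution of the infinitesimal Hilbert
sixteenth problem, {\it Invent. Math.} {\bf 181} (2010), 227--289.

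\bibitem{CL} C.J. Christopher, N.G. Lloyd, Polynomial systems: a lower bound
for the Hilbert numbers, {\it Proc. Roy. Soc. London Ser. A} {\bf 450} (1995),
219--224.

\bibitem{Dav} C. Davis, Extrema of a polynomial, {\it Amer. Math. Monthly}
{\bf 64} (1957), 679--680.

\bibitem{GI} L. Gavrilov, I.D. Iliev, Complete hyperelliptic integrals of the
first kind and their non-oscillation, {\it Trans. Amer. Math. Soc.} {\bf 356}
(2004), 1185--1207. Statements are numbered as in arXiv:math/0211386.

\bibitem{Giv} A.B. Givental, Sturm's theorem for hyperelliptic integrals,
{\it Leningrad Math. J.} {\bf 1} (1990), 1157--1163.

\bibitem{HR} M. Han, V.G. Romanovski, On the number of limit cycles of
polynomial Li\'enard systems, {\it Nonlinear Anal. Real World Appl.} {\bf 14}
(2013), 1655--1668.

\bibitem{IS} I. Itenberg, E. Shustin, Singular points and limit cycles of
planar polynomial vector fields, {\it Duke Math. J.} {\bf 102} (2000), 1--37.

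\bibitem{Kani} E. Kani, Elliptic curves on abelian surfaces, {\it Manuscripta
Math.} {\bf 84} (1994), 199--223.

\bibitem{Kho} A.G. Khovanskii, Real analytic varieties with the finiteness
property and complex Abelian integrals, {\it Funct. Anal. Appl.} {\bf 18}
(1984), 119--127.

\bibitem{LQS} J. Liu, C. Qin, X. Sun, A power lower bound for the Hilbert
numbers of planar polynomial vector fields, arXiv:2611.37789 (2026).

\bibitem{Lun} E. Lundberg, A quartic lower bound for the Hilbert number,
arXiv:2612.01169 (2026).

\bibitem{NY} D. Novikov, S. Yakovenko, Tangential Hilbert problem for
perturbations of hyperelliptic Hamiltonian systems, {\it Electron. Res.
Announc. Amer. Math. Soc.} {\bf 5} (1999), 55--65.

\bibitem{Pet} G.S. Petrov, Elliptic integrals and their nonoscillation,
{\it Funct. Anal. Appl.} {\bf 20} (1986), 37--40.

\bibitem{Var} A.N. Varchenko, Estimate of the number of zeros of an Abelian
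integral depending on a parameter and limit cycles, {\it Funct. Anal. Appl.}
{\bf 18} (1984), 98--108.

\bibitem{WWX} N. Wang, J. Wang, D. Xiao, The exact bounds on the number of
zeros of complete hyperelliptic integrals of the first kind, {\it J.
Differential Equations} {\bf 254} (2013), 323--341.

\end{thebibliography}
\end{document}
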